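\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\wt}{\widetilde{w}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\newtheorem{theo}{Theorem}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}

\title{On randomly deformed periodic media: short proofs for the residual
process and for the truncated corrector problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear elliptic equations whose coefficient is a periodic matrix
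deformed by a random diffeomorphism, a model due to Blanc, Le Bris and Lions.
We give short proofs of the two main theorems obtained for this model by Legoll
and Thomines.

The first theorem is a functional central limit theorem for the homogenization
error in dimension one. We derive it from an exact formula for the error and
from Donsker's theorem. One of the two original independence assumptions turns
out to be unnecessary.

The second theorem is the almost sure convergence, in any dimension, of the
homogenized matrices computed on large boxes. We derive it from one energy
identity, which also shows that the gradients of the correctors converge in
mean square.
\end{abstract}

\section{Introduction}

Two questions arise once a random elliptic equation is known to homogenize.
One concerns the size and the law of the residual, that is, of the difference
between the oscillatory and the homogenized solutions. The other concerns the
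computation of the homogenized matrix, whose definition involves an equation
on all of $\RR^d$.

Both have been much studied for stationary coefficients. In dimension one, the
residual was analyzed in~\cite{BP99} under mixing conditions, and
in~\cite{BGMP,LNZH} under long-range correlations. These works start from the
explicit solution of the equation. The almost sure convergence of periodic
approximations of the homogenized matrix was proved in~\cite{BP04} by
$G$-convergence, and in~\cite{Owhadi} by showing that the decomposition of a
stationary field into potential and solenoidal parts is stable under
periodization.

This article deals with the equation
\begin{equation}
\label{eq:pde}
-\dv\left[A_{\rm per}\left(\phi^{-1}\left(\frac{x}{\eps},\omega\right)\right)
\nabla u^\eps\right]=f \ \text{ in $\mathcal D$},
\qquad u^\eps=0 \ \text{ on $\partial\mathcal D$},
\end{equation}
where $A_{\rm per}$ is periodic and $\phi$ is a random diffeomorphism with a
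stationary gradient. Its coefficient need not be stationary. The homogenized
limit was found by Blanc, Le Bris and Lions~\cite{BLL06,BLL07} (see
also~\cite{Gloria} for a variational treatment). Legoll and
Thomines~\cite{LT} answered both questions for~\eqref{eq:pde}. Their proofs
are the only ones we know of, and our purpose is to simplify them.

\medskip

We begin with the residual in dimension one. In~\cite{LT}, it is split into an
oscillatory integral and a remainder. High moments of both are estimated,
Kolmogorov's criterion gives tightness, and the finite-dimensional
distributions are identified by a separate approximation argument. We instead
keep the residual in one piece. Formula~\eqref{eq:rep} below expresses it as
a continuous function of the primitive of the inverse coefficient. After
centering, this primitive is a random walk read along an asymptotically linear
clock, so the classical device of a random change of
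time~\cite[Section~17]{Bill} applies. No remainder and no moment has to be
estimated.

\medskip

We then consider the approximation of the homogenized matrix proposed
in~\cite{CLL}. The proof in~\cite{LT} adapts that of~\cite{BP04} to the
deformed boxes, which are random and vary with their size. It controls the
geometry of these boxes, extracts a weak limit of the rescaled correctors,
proves that this limit is periodic, and identifies the equation that it solves
by $G$-convergence. We instead remain in the undeformed variables, in which
the scheme is written in the first place, and compare the approximate
corrector directly with the exact one. The energy of their difference is a sum
of two terms, see~\eqref{eq:energy}, and the same elementary lemma shows that
each tends to zero. That lemma is the div-curl lemma of Murat and
Tartar~\cite{Murat}, extended up to the boundary by the ergodic theorem. It is
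close to the stability result of Owhadi~\cite{Owhadi}, to whom we owe the idea
of comparing periodic and stationary fields in mean square. We need neither
$G$-convergence, nor a decomposition of fields, nor a variational formula.

The tools are thus classical, and what is new is their arrangement. Both main
theorems of~\cite{LT} are obtained in a slightly stronger form. We do not
recover the moment bounds that are established there as intermediate results.

\medskip

The plan is the following. Section~\ref{sec:setting} describes the model and
Section~\ref{sec:main} states the two theorems. Theorem~\ref{th:res} is proved
in Section~\ref{sec:res}, up to a lemma which is the subject of
Section~\ref{sec:tech}. Theorem~\ref{th:approx} is proved in
Section~\ref{sec:approx}.

\section{Homogenization with a random diffeomorphism}
\label{sec:setting}

Let $(\tau_k)_{k\in\ZZ^d}$ be an ergodic, measure-preserving action of $\ZZ^d$
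on a probability space $(\Omega,\mathcal F,\PP)$. A random field $U$ is called
\emph{stationary} when, for each $k\in\ZZ^d$, $U(x+k,\omega)=U(x,\tau_k\omega)$
for almost all $(x,\omega)$. We usually omit $\omega$. With $Q=(0,1)^d$ and
$Q_N=NQ$, $N\in\NN^\star$, we write
$$
\av{U}=\EE\int_Q U,
\qquad
\av{U}_N=\frac{1}{|Q_N|}\int_{Q_N}U .
$$
We use the multiparameter ergodic theorem (see~\cite[Chapter~6]{Krengel}
and~\cite[Chapter~7]{JKO}) in the following form. \emph{If $U$ is stationary
and $\av{|U|}<\infty$, then, almost surely,
\begin{equation}
\label{eq:erg}
\lim_{N\to\infty}\int_R U(Nx)\,dx=|R|\av{U}
\end{equation}
for every product $R\subset Q$ of intervals with rational endpoints.} In
particular, $\av{U}_N\to\av{U}$. If $\av{|U|^2}<\infty$, then~\eqref{eq:erg}
for $|U|^2$ shows that $U(N\cdot)$ is bounded in $L^2(Q)$. Since step functions
are dense, $U(N\cdot)$ then converges weakly to $\av{U}$ in $L^2(Q)$.

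\subsection{Assumptions and homogenized matrix}

The matrix $A_{\rm per}$ is $\ZZ^d$-periodic, possibly not symmetric, and
\begin{equation}
\label{eq:hypA}
A_{\rm per}\in L^\infty(\RR^d),\qquad
\xi\cdot A_{\rm per}\,\xi\geq a_-|\xi|^2 \ \text{ a.e., for all $\xi\in\RR^d$},
\end{equation}
with $a_->0$. The map $\phi$ is almost surely a diffeomorphism of $\RR^d$ (a
bi-Lipschitz bijection would do). We set $[\nabla\phi]_{ij}=\partial_j\phi_i$
and assume that, for deterministic constants $\nu$ and $M$,
\begin{equation}
\label{eq:hypphi}
J:=\det\nabla\phi\geq\nu>0,\qquad |\nabla\phi|\leq M,\qquad
\nabla\phi \text{ is stationary.}
\end{equation}
By Cramer's rule, $(\nabla\phi)^{-1}$ is then bounded as well.

For $p\in\RR^d$, the corrector $w_p$ is the solution, unique up to a random
constant~\cite[Th\'eor\`eme~1.2]{BLL06}, of
\begin{equation}
\label{eq:corr}
\left\{
\begin{array}{l}
-\dv\left[(A_{\rm per}\circ\phi^{-1})\,(p+\nabla w_p)\right]=0
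\ \text{ in $\RR^d$},\\[4pt]
w_p=\wt_p\circ\phi^{-1},\quad \nabla\wt_p \text{ is stationary},\quad
\av{|\nabla\wt_p|^2}<\infty,\\[4pt]
\displaystyle \EE\int_{\phi(Q)}\nabla w_p=0 .
\end{array}
\right.
\end{equation}
The homogenized matrix of~\eqref{eq:pde} is defined by
$$
A^\star p=\frac{1}{\det\av{\nabla\phi}}\;
\EE\int_{\phi(Q)}(A_{\rm per}\circ\phi^{-1})\,(p+\nabla w_p),
$$
or equivalently, after changing variables, by
\begin{equation}
\label{eq:Astar}
A^\star p=\frac{1}{\det\av{\nabla\phi}}
\av{J A_{\rm per}\left(p+(\nabla\phi)^{-T}\nabla\wt_p\right)} .
\end{equation}
We take these definitions from~\cite{BLL06}. The homogenization theorem itself
is not used below.

\subsection{Dimension one}

Let $d=1$, $\mathcal D=(0,1)$ and $f\in L^2(0,1)$, and write $a_{\rm per}$ for
$A_{\rm per}$. Here $\nu\leq\phi'\leq M$. We put
$$
a_\eps(x)=a_{\rm per}\left(\phi^{-1}\left(\frac{x}{\eps}\right)\right),
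\qquad m=\av{\phi'}.
$$
The homogenized coefficient is explicit,
\begin{equation}
\label{eq:astar}
\frac{1}{a^\star}=\frac1m\av{\frac{\phi'}{a_{\rm per}}},
\end{equation}
and the oscillatory and homogenized solutions $u^\eps,u_\star\in H^1_0(0,1)$
are determined by
\begin{equation}
\label{eq:1d}
-\left(a_\eps\,(u^\eps)'\right)'=f,\qquad -a^\star u_\star''=f .
\end{equation}

\section{Main results}
\label{sec:main}

The two statements below contain the two main results of~\cite{LT}, which are
Theorems~2 and~4 in the arXiv version.

\subsection{Limit law of the residual in dimension one}

Let
$$
\psi=\frac{1}{a_{\rm per}}-\frac{1}{a^\star},
\qquad
Y_k=\int_k^{k+1}\psi\,\phi',\quad k\in\ZZ .
$$
The variables $Y_k$ are bounded and identically distributed, and they are
centered by~\eqref{eq:astar}. We denote by $\CC$ the space $C^0([0,1])$ with
the uniform norm, by $\Rightarrow$ convergence in law, and by $W$ a standard
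Brownian motion. Finally, we set
$$
\sigma^2=\frac{\Var(Y_0)}{m},\qquad
F(t)=\int_0^t f,\qquad g(t)=\int_0^1F-F(t).
$$

\begin{theo}
\label{th:res}
Suppose that $d=1$, that~\eqref{eq:hypA} and~\eqref{eq:hypphi} hold, and that
the variables $Y_k$ are independent. Then, as $\eps\to0$,
$$
\frac{u^\eps-u_\star}{\sqrt\eps}\Rightarrow G_0 \ \text{ in $\CC$},
\qquad
G_0(x)=\sigma\int_0^1\left(\mathbf 1_{[0,x]}(t)-x\right)g(t)\,dW_t .
$$
\end{theo}

\begin{remark}
In~\cite{LT}, the cell lengths $D_k=\int_k^{k+1}\phi'$ are also assumed to be
independent. We do not need this, and we make no assumption on $\phi(0)$.
Moreover, the independence of the $Y_k$ enters only through Donsker's theorem.
If it is replaced by any condition under which their partial sums satisfy the
conclusion of that theorem with a variance $s^2$, the same proof applies with
$\sigma^2=s^2/m$.
\end{remark}

\subsection{Convergence of the truncated problems}

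Now let $d\geq1$. The approximate corrector of~\cite{CLL,LT} is the
$Q_N$-periodic function $\wt_p^N\in H^1_{\rm per}(Q_N)$ such that
\begin{equation}
\label{eq:corrN}
\forall\zeta\in H^1_{\rm per}(Q_N),\qquad
\av{\nabla\zeta\cdot J(\nabla\phi)^{-1}A_{\rm per}
\left(p+(\nabla\phi)^{-T}\nabla\wt_p^N\right)}_N=0 .
\end{equation}
By the Lax--Milgram lemma, it exists and is unique up to a constant. The
approximate homogenized matrix is
\begin{equation}
\label{eq:AstarN}
A^\star_N\,p=\frac{1}{\det\av{\nabla\phi}_N}
\av{J A_{\rm per}\left(p+(\nabla\phi)^{-T}\nabla\wt_p^N\right)}_N .
\end{equation}
We shall see that the denominator almost surely has a nonzero limit.

\begin{theo}
\label{th:approx}
Suppose that~\eqref{eq:hypA} and~\eqref{eq:hypphi} hold. Then
$A^\star_N\to A^\star$ almost surely as $N\to\infty$. In addition, for each
$p\in\RR^d$,
\begin{equation}
\label{eq:strong}
\lim_{N\to\infty}\av{\left|\nabla\wt_p^N-\nabla\wt_p\right|^2}_N=0
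\quad\text{almost surely.}
\end{equation}
\end{theo}

\section{Analysis of the residual}
\label{sec:res}

This section and the next rely on two textbook facts.
\begin{enumerate}
\item[(i)] \emph{Donsker's theorem}~\cite[Theorem~10.1]{Bill}. If the $Y_k$ are
i.i.d., centered, with finite variance $s^2$, then the piecewise affine
function with value $n^{-1/2}(Y_0+\dots+Y_{k-1})$ at $k/n$, $0\leq k\leq n$,
converges in law in $\CC$ to $sW$.
\item[(ii)] \emph{Slutsky's lemma and continuous
mapping}~\cite[Theorems~4.4 and~5.1]{Bill}. In separable metric spaces, if
$X_\eps\Rightarrow X$, if $H_\eps$ converges in probability to a deterministic
$H$, and if $\Phi$ is continuous, then
$\Phi(X_\eps,H_\eps)\Rightarrow\Phi(X,H)$.
\end{enumerate}

\subsection{An exact representation}

For $x\in[0,1]$, we define
\begin{equation}
\label{eq:hZ}
h_\eps(x)=\int_0^x\frac{dt}{a_\eps(t)},
\qquad
Z_\eps(x)=\frac{1}{\sqrt\eps}\left(h_\eps(x)-\frac{x}{a^\star}\right).
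\end{equation}
We also define a bounded linear operator $T:\CC\to\CC$ by
$$
(Tv)(x)=g(x)\,v(x)+\int_0^x f\,v .
$$
Since $g'=-f$, an integration by parts gives
\begin{equation}
\label{eq:ibp}
(TZ_\eps)(x)=\int_0^x g\,Z_\eps',
\qquad
(TW)(x)=\int_0^x g(t)\,dW_t .
\end{equation}

Integrating~\eqref{eq:1d} once and using $\int_0^1g=0$, we find
$a^\star u_\star'=g$ and $a_\eps(u^\eps)'=g+c_\eps$ for a random constant
$c_\eps$. Therefore
$$
(u^\eps-u_\star)'
=g\left(\frac{1}{a_\eps}-\frac{1}{a^\star}\right)+\frac{c_\eps}{a_\eps}
=\sqrt\eps\,g\,Z_\eps'+c_\eps h_\eps' ,
$$
that is, $u^\eps-u_\star=\sqrt\eps\,TZ_\eps+c_\eps h_\eps$. The left-hand side
vanishes at $x=1$, which determines $c_\eps$. We arrive at
\begin{equation}
\label{eq:rep}
\frac{u^\eps-u_\star}{\sqrt\eps}=\Phi(Z_\eps,h_\eps),
\qquad\text{where}\quad
\Phi(v,h)=Tv-\frac{h}{h(1)}\,(Tv)(1).
\end{equation}

\subsection{Proof of Theorem~\ref{th:res}}

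It remains to know the limit of $Z_\eps$. The following lemma is proved in
Section~\ref{sec:tech}.

\begin{lemme}
\label{lem:Z}
Under the assumptions of Theorem~\ref{th:res}, $Z_\eps\Rightarrow\sigma W$ in
$\CC$.
\end{lemme}

By~\eqref{eq:hZ} and this lemma, $h_\eps$ converges in probability in $\CC$ to
the function $x\mapsto x/a^\star$. The map $\Phi$ is continuous from
$\CC\times\{h\in\CC:\ h(1)>0\}$ to $\CC$. By~(ii), the process~\eqref{eq:rep}
thus converges in law to
$$
x\mapsto\sigma\left[(TW)(x)-x\,(TW)(1)\right],
$$
which is $G_0$ by~\eqref{eq:ibp}. Theorem~\ref{th:res} is proved.\qed

\section{Proof of Lemma~\ref{lem:Z}}
\label{sec:tech}

\step{Step 1: The random walk}

The function $S(y)=\int_0^y\psi\,\phi'$ is Lipschitz with constant
$L=M\|\psi\|_{L^\infty}$, and $S(k)=Y_0+\dots+Y_{k-1}$ for $k\in\NN$. Hence
$$
S_n(t)=n^{-1/2}S(nt),\qquad t\in[0,1],
$$
is within $L/\sqrt n$ of the piecewise affine function in~(i). It follows that
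$S_n\Rightarrow\sqrt{\Var(Y_0)}\,W$ in $\CC$.

\step{Step 2: The clock}

Take $n=\lceil 1/(\nu\eps)\rceil$, so that $n\eps\to1/\nu$, and set
$$
y_0=\phi^{-1}(0),\qquad
\theta_\eps(x)=\frac1n\left(\phi^{-1}\left(\frac{x}{\eps}\right)-y_0\right).
$$
The function $\theta_\eps$ is increasing, vanishes at $0$, and is
$1$-Lipschitz because $\phi'\geq\nu$. It thus maps $[0,1]$ into itself.
By~\eqref{eq:erg} applied to the bounded field $\phi'$, we have
$\phi(y)/y\to m$ as $y\to+\infty$, and so $\phi^{-1}(z)/z\to1/m$ as
$z\to+\infty$, almost surely. Consequently, almost surely,
$\theta_\eps(x)\to\nu x/m$ for every $x$. The common Lipschitz bound makes this
convergence uniform.

\step{Step 3: Conclusion}

Substituting $t=\eps\phi(y)$ in~\eqref{eq:hZ}, we get
$$
Z_\eps(x)=\frac{1}{\sqrt\eps}\int_0^x
\psi\left(\phi^{-1}\left(\frac{t}{\eps}\right)\right)dt
=\sqrt\eps\left[S\big(y_0+n\theta_\eps(x)\big)-S(y_0)\right].
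$$
Since $S$ is $L$-Lipschitz and $S(0)=0$,
$$
\left\|Z_\eps-\sqrt{n\eps}\;S_n\circ\theta_\eps\right\|_{\CC}
\leq 2L\,|y_0|\,\sqrt\eps\longrightarrow0\quad\text{almost surely.}
$$
The composition $(v,\theta)\mapsto v\circ\theta$ is continuous on
$\CC\times C^0([0,1];[0,1])$, because every $v\in\CC$ is uniformly continuous.
By Steps~1 and~2 and by~(ii), $Z_\eps$ therefore converges in law to
$$
x\mapsto\sqrt{\frac{\Var(Y_0)}{\nu}}\;W_{\nu x/m}.
$$
By Brownian scaling, this process has the law of $\sigma W$.\qed

\section{Analysis of the truncated problems}
\label{sec:approx}

\subsection{A div-curl lemma on growing cubes}

In the next statement, ``gradient'' means the gradient of a function in
$H^1_{\rm loc}(\RR^d)$ or $H^1(Q_N)$, and the divergence is taken in the sense
of distributions. No boundary condition is imposed.

\begin{lemme}
\label{lem:dc}
Let $U$ be a stationary vector field with $\av{|U|^2}<\infty$. For almost every
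$\omega$, we have
$$
\lim_{N\to\infty}\av{\left(U-\av{U}\right)\cdot V_N}_N=0
$$
for all sequences $V_N\in L^2(Q_N)^d$ such that $\sup_N\av{|V_N|^2}_N<\infty$
and such that either
\begin{enumerate}
\item[(a)] $U(\cdot,\omega)$ is divergence free and each $V_N$ is a gradient, or
\item[(b)] $U(\cdot,\omega)$ is a gradient and each $V_N$ is divergence free in
$Q_N$.
\end{enumerate}
\end{lemme}

\begin{proof}
A constant field is a divergence-free gradient, so we may suppose that
$\av{U}=0$. Fix $\omega$ such that~\eqref{eq:erg} holds for $U$ and $|U|^2$.
The fields $U(N\cdot)$ and $V_N(N\cdot)$ are bounded in $L^2(Q)$, and
$U(N\cdot)\rightharpoonup0$. One of the two fields is divergence free in $Q$,
and we call it $j_N$. The other is $\nabla v_N$ for some $v_N\in H^1(Q)$ with
$\int_Qv_N=0$. By the Poincar\'e--Wirtinger inequality and Rellich's theorem,
$(v_N)$ is relatively compact in $L^2(Q)$.

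Let $R=[\delta,1-\delta]^d$ with $\delta\in(0,1/2)$ rational, and let
$\chi\in C_c^\infty(Q)$ satisfy $0\leq\chi\leq1$ and $\chi=1$ on $R$. Testing
$\dv j_N=0$ with $\chi v_N\in H^1_0(Q)$ gives
$$
\av{U\cdot V_N}_N=\int_Q j_N\cdot\nabla v_N
=\int_Q(1-\chi)\,j_N\cdot\nabla v_N-\int_Q v_N\,j_N\cdot\nabla\chi .
$$
The last integral tends to $0$. In case~(a), this is because
$j_N\rightharpoonup0$ while $v_N\nabla\chi$ stays in a compact subset of
$L^2(Q)^d$. In case~(b), it is because $j_N$ is bounded while
$\nabla v_N\rightharpoonup0$, which forces $v_N\to0$ in $L^2(Q)$. The other
integral on the right is at most
$\|V_N(N\cdot)\|_{L^2(Q)}\|U(N\cdot)\|_{L^2(Q\setminus R)}$ in absolute value.
Using~\eqref{eq:erg} for $|U|^2$, we obtain
$$
\limsup_{N\to\infty}\left|\av{U\cdot V_N}_N\right|^2
\leq |Q\setminus R|\,\av{|U|^2}\,\sup_N\av{|V_N|^2}_N ,
$$
and we let $\delta\to0$.
\end{proof}

In particular, let $U$ and $V$ be stationary and square integrable, one of them
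a gradient and the other divergence free. Taking $V_N=V$ and
using~\eqref{eq:erg}, we recover the classical identity
\begin{equation}
\label{eq:prod}
\av{U\cdot V}=\av{U}\cdot\av{V}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:approx}}

Fix $p\in\RR^d$, and introduce the bounded stationary matrices
$$
P=J(\nabla\phi)^{-1},\qquad \cA=P\,A_{\rm per}\,(\nabla\phi)^{-T}.
$$
By~\eqref{eq:hypA} and~\eqref{eq:hypphi}, $\xi\cdot\cA\,\xi\geq c\,|\xi|^2$ with
$c=\nu a_-/M^2$. The exact and approximate fluxes are
$$
q=PA_{\rm per}\,p+\cA\nabla\wt_p,
\qquad
q_N=PA_{\rm per}\,p+\cA\nabla\wt_p^N .
$$
The field $q$ is stationary and square integrable. Equation~\eqref{eq:corrN}
states that $\av{\nabla\zeta\cdot q_N}_N=0$ for all
$\zeta\in H^1_{\rm per}(Q_N)$. In particular, $q_N$ is divergence free in $Q_N$.

\step{Step 1: The corrector problem in the undeformed variables}

If $V\in L^2_{\rm loc}(\RR^d)^d$ is divergence free, then so is its Piola
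transform $P\,(V\circ\phi)$. Indeed, for $\zeta\in C_c^\infty(\RR^d)$, a change
of variables gives
$$
\int_{\RR^d}P\,(V\circ\phi)\cdot\nabla\zeta
=\int_{\RR^d}V\cdot\nabla\left(\zeta\circ\phi^{-1}\right)=0 .
$$
Choosing for $V$ the flux in~\eqref{eq:corr}, we see that $q$ is divergence
free. Choosing $V$ constant, we see that the columns of $P$ are divergence
free.

We now apply~\eqref{eq:prod} twice. First, the rows of $\nabla\phi$ are
gradients and $\nabla\phi\,P=J\,{\rm Id}$, so that
$$
\av{\nabla\phi}\av{P}=\av{J}\,{\rm Id}.
$$
As $\av{J}\geq\nu$, both $\av{\nabla\phi}$ and $\av{P}$ are invertible. Second,
the last line of~\eqref{eq:corr} reads
$$
0=\av{P^T\nabla\wt_p}=\av{P}^T\av{\nabla\wt_p},
$$
whence $\av{\nabla\wt_p}=0$.

\step{Step 2: The energy identity}

The test function $\zeta=\wt_p^N$ gives $\av{\nabla\wt_p^N\cdot q_N}_N=0$. By
coercivity of $\cA$, it follows that $\av{|\nabla\wt_p^N|^2}_N$ is bounded
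uniformly in $N$. Together with~\eqref{eq:erg}, this shows that
$\av{|q_N-q|^2}_N$ is almost surely bounded.

Let $r_N=\nabla\wt_p^N-\nabla\wt_p$, so that $\cA\,r_N=q_N-q$. We use again
$\av{\nabla\wt_p^N\cdot q_N}_N=0$, as well as $\av{\nabla\wt_p^N}_N=0$, which
holds by periodicity. This yields
\begin{equation}
\label{eq:energy}
\av{r_N\cdot\cA\,r_N}_N
=-\av{\left(q-\av{q}\right)\cdot\nabla\wt_p^N}_N
-\av{\nabla\wt_p\cdot(q_N-q)}_N .
\end{equation}
Almost surely, the first term on the right tends to $0$ by
Lemma~\ref{lem:dc}(a) with $U=q$. So does the second, by Lemma~\ref{lem:dc}(b)
with $U=\nabla\wt_p$, since $\av{\nabla\wt_p}=0$ and $q_N-q$ is divergence free
in $Q_N$. The left-hand side is at least $c\av{|r_N|^2}_N$,
and~\eqref{eq:strong} follows.

\step{Step 3: Conclusion}

The numerators in~\eqref{eq:Astar} and~\eqref{eq:AstarN} are
$\av{\nabla\phi\;q}$ and $\av{\nabla\phi\;q_N}_N$. By~\eqref{eq:erg}
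and~\eqref{eq:strong}, almost surely,
$$
\av{\nabla\phi\;q_N}_N=\av{\nabla\phi\;q}_N+\av{\nabla\phi\,\cA\,r_N}_N
\longrightarrow\av{\nabla\phi\;q}.
$$
For the denominators, \eqref{eq:erg} gives
$\det\av{\nabla\phi}_N\to\det\av{\nabla\phi}$, which is nonzero by Step~1.
Hence $A^\star_N\,p\to A^\star p$ almost surely. Letting $p$ run through a
basis of $\RR^d$ completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{BGMP} G.~Bal, J.~Garnier, S.~Motsch and V.~Perrier, Random integrals
and correctors in homogenization, \emph{Asymptot. Anal.} 59 (2008), 1--26.

\bibitem{Bill} P.~Billingsley, \emph{Convergence of Probability Measures},
Wiley, New York, 1968.

\bibitem{BLL06} X.~Blanc, C.~Le Bris and P.-L.~Lions, Une variante de la
th\'eorie de l'homog\'en\'eisation stochastique des op\'erateurs elliptiques,
\emph{C.~R. Acad. Sci. Paris, S\'er.~I} 343 (2006), 717--724.

\bibitem{BLL07} X.~Blanc, C.~Le Bris and P.-L.~Lions, Stochastic homogenization
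and random lattices, \emph{J. Math. Pures Appl.} 88 (2007), 34--63.

\bibitem{BP99} A.~Bourgeat and A.~Piatnitski, Estimates in probability of the
residual between the random and the homogenized solutions of one-dimensional
second-order operator, \emph{Asymptot. Anal.} 21 (1999), 303--315.

\bibitem{BP04} A.~Bourgeat and A.~Piatnitski, Approximations of effective
coefficients in stochastic homogenization, \emph{Ann. Inst. H. Poincar\'e
Probab. Statist.} 40 (2004), 153--165.

\bibitem{CLL} R.~Costaouec, C.~Le Bris and F.~Legoll, Approximation num\'erique
d'une classe de probl\`emes en homog\'en\'eisation stochastique,
\emph{C.~R. Acad. Sci. Paris, S\'er.~I} 348 (2010), 99--103.

\bibitem{Gloria} A.~Gloria, Stochastic diffeomorphisms and homogenization of
multiple integrals, \emph{Appl. Math. Res. Express} (2008); HAL inria-00176568.

\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov and O.~A.~Oleinik, \emph{Homogenization
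of Differential Operators and Integral Functionals}, Springer, Berlin, 1994.

\bibitem{Krengel} U.~Krengel, \emph{Ergodic Theorems}, de Gruyter, Berlin, 1985.

\bibitem{LNZH} A.~Lechiheb, I.~Nourdin, G.~Zheng and E.~Haouala, Convergence of
random oscillatory integrals in the presence of long-range dependence and
application to homogenization, arXiv:1607.01166.

\bibitem{LT} F.~Legoll and F.~Thomines, On a variant of random homogenization
theory: convergence of the residual process and approximation of the
homogenized coefficients, \emph{ESAIM Math. Model. Numer. Anal.} 48 (2014),
347--386; arXiv:1211.4252.

\bibitem{Murat} F.~Murat, Compacit\'e par compensation, \emph{Ann. Scuola Norm.
Sup. Pisa Cl. Sci. (4)} 5 (1978), 489--507.

\bibitem{Owhadi} H.~Owhadi, Approximation of the effective conductivity of
ergodic media by periodization, \emph{Probab. Theory Related Fields} 125
(2003), 225--258; arXiv:math/0201062.

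\end{thebibliography}

\end{document}
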